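\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,text={6.5in,10in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\title{Synchronization or trapping for circle diffeomorphisms\\ forced by expanding circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider orientation preserving circle diffeomorphisms forced by expanding circle maps, without assuming partial hyperbolicity. We show that every such skew product either has a trapping region or is a $C^k$ limit of maps that are robustly topologically mixing and in which orbits from one fiber converge exponentially fast. For maps without an invariant curve we give a necessary and sufficient condition for this convergence. An open and dense class of all skew products has finitely many physical measures, whose basins cover almost every point.\\ \\
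MSC 37C05, 37C40, 37C70, 37D25, 37E10
\end{abstract}

\section{Introduction}\label{s:i}

We study skew products on the torus $\T^2=(\mathbb{R}/\mathbb{Z})^2$ in which an expanding circle map drives circle diffeomorphisms. A motivating example is
\begin{equation}\label{e:example}
(y,x)\mapsto \big(3y,\;x+\tfrac18\sin(2\pi x)+y\big) \mod 1,
\end{equation}
for which Homburg \cite{hom} observed numerically that orbits from one fiber merge quickly. He proved that there is an open class of skew products that are topologically mixing and in which almost all points of a fiber converge to each other. His class consists of small perturbations of $(y,x)\mapsto(my,x)$. Its analysis depends on partial hyperbolicity, and it does not contain \eqref{e:example}. Here we determine how large such a class can be.

For $2\le k\le\infty$, let $\mathcal{F}^k$ be the space of $C^k$ maps
\[
F(y,x)=(g(y),f_y(x))
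\]
of $\T^2$ with $|g'|>1$ and with each $f_y$ an orientation preserving diffeomorphism. No relation between $g'$ and $f_y'$ is imposed. Write $F^n(y,x)=(g^n(y),f^n_y(x))$, and $d$ for the distance on $\T$.

A \emph{trapping region} is an open set $U\ne\emptyset,\T^2$ with $F(\overline U)\subset U$. It persists under $C^0$ small perturbations and rules out mixing. The map $F$ is \emph{topologically exact} if every nonempty open set has an iterate equal to $\T^2$; this implies topological mixing. An invariant probability measure is \emph{physical} if its basin, the set of points whose orbits are equidistributed for it, has positive Lebesgue measure.

\begin{Theorem}\label{t:main}
There is a $C^1$ open class $\mathcal{U}\subset\mathcal{F}^k$, whose $C^k$ closure is exactly the set of maps without a trapping region, such that each $F\in\mathcal{U}$ has the following properties:
\begin{enumerate}
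\item $F$ is topologically exact,
\item there are $\theta\in(0,1)$ and a measurable function $r:\T\to\T$ such that, for Lebesgue almost all $y$ and all $x_1,x_2\neq r(y)$,
\[
d\big(f^n_y(x_1),f^n_y(x_2)\big)=O(\theta^n),
\]
\item $F$ has a physical measure whose basin has full Lebesgue measure and whose correlations decay exponentially for Lipschitz observables.
\end{enumerate}
\end{Theorem}

Thus the conclusions of \cite[Theorem~1.1]{hom} hold, in a stronger form, on an open class whose closure contains every transitive skew product. No class of mixing maps can have a larger closure.

The next result treats individual maps. An \emph{invariant curve} is a nonempty compact one-dimensional $C^1$ submanifold $\Gamma$, transverse to the fibers, with $F(\Gamma)\subset\Gamma$. It meets all fibers in the same finite number of points, so that $F^{-1}(\Gamma)=\Gamma$. Call $F$ \emph{proximal} if for all $y,x_1,x_2$,
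\[
\inf\big\{d\big((f^n_z)^{-1}(x_1),(f^n_z)^{-1}(x_2)\big)\;\big|\; n\ge0,\ g^n(z)=y\big\}=0 .
\]

\begin{Theorem}\label{t:criterion}
For $F\in\mathcal{F}^k$ without an invariant curve, the following are equivalent:
\begin{enumerate}
\item[(a)] there is a set $\Lambda\subset\T^2$ of full Lebesgue measure such that $d(f^n_y(x_1),f^n_y(x_2))\to0$ whenever $(y,x_1),(y,x_2)\in\Lambda$,
\item[(b)] $F$ is proximal,
\item[(c)] properties 2 and 3 of Theorem~\ref{t:main} hold for all maps in a $C^1$ neighborhood of $F$ in $\mathcal{F}^k$.
\end{enumerate}
These conditions hold if there are $y_0,q$ such that $g^q(y_0)=y_0$ and $f^q_{y_0}$ has exactly two fixed points, both hyperbolic.
\end{Theorem}

The hypothesis on invariant curves cannot be dropped. If all $f_y$ equal one diffeomorphism with a single fixed point, then (a) and (b) hold and (c) fails. The theorem accounts for the convergence seen in \eqref{e:example}; we make no claim about mixing for that particular map.

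\begin{Corollary}\label{c:example}
For all integers $m\ge2$ and all $0<a<1/(2\pi)$, the map $(y,x)\mapsto(my,\,x+a\sin(2\pi x)+y)$ satisfies (a), (b) and (c).
\end{Corollary}

Our last result includes maps with trapping regions. Say that $F$ is of \emph{rotation type} if there are atomless probability measures $\eta_y$ on $\T$, depending continuously on $y$ in the weak star topology, with $(f_y)_*\eta_y=\eta_{g(y)}$ for all $y$. Then $(y,x)\mapsto(y,\eta_y[0,x])$ semiconjugates $F$ to a skew product of rotations.

\begin{Theorem}\label{t:finite}
There is a $C^1$ open and $C^k$ dense class $\mathcal{G}\subset\mathcal{F}^k$, containing every map that has no invariant curve and is not of rotation type, such that for each $F\in\mathcal{G}$ there is $N\geq 1$ with the following properties:
\begin{enumerate}
\item for almost all $y$ there is a set $R(y)$ of $N$ points such that orbits starting in one component of $\{y\}\times(\T\setminus R(y))$ converge to each other exponentially fast, and orbits starting in different components do not converge to each other,
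\item $F$ has at most $N$ physical measures, and their basins cover almost every point.
\end{enumerate}
\end{Theorem}

Related results are known for other kinds of forcing. We list the closest ones, together with the ideas taken from them.

\begin{enumerate}
\item
Random circle maps. For independent noise, synchronization goes back to Antonov \cite{ant} and Kleptsyn and Nalskii \cite{kn}. Malicet \cite{mal} obtained exponential rates, finitely many exceptional points per fiber, and a criterion in terms of proximality; see also \cite{bm}, and \cite{mat} for Markov noise. Kleptsyn, Kudryashov and Okunev \cite{kko} proved that an open and dense set of iterated function systems either has an absorbing domain or is robustly minimal and synchronizing. These are the models for our three theorems. In particular, the plan of Section~\ref{s:rt}, to create an irrational rotation by adding a constant to the fiber maps, comes from \cite{kko}. In these works a fiber map depends only on the current state of the noise. For us it depends on the entire itinerary of $y$, and small errors in $y$ may be amplified in the fiber faster than in the base.

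\item
Partially hyperbolic systems. Viana and Yang \cite{vy} proved that generic partially hyperbolic skew products with circle fibers have finitely many physical measures. See also \cite{tsu} for surface endomorphisms, \cite{hhtu} for measures of maximal entropy, and \cite{cop} for nongeneric maps. Crovisier and Potrie \cite{crp} proved a dichotomy between robust transitivity and trapping regions for a $C^1$ open and dense set of partially hyperbolic diffeomorphisms with one-dimensional center, and ask about the $C^r$ topology. Theorem~\ref{t:main} is a $C^k$ statement of this kind for our endomorphisms. All these works use strong unstable foliations, which need not exist in $\mathcal{F}^k$. We use Pesin unstable manifolds instead to obtain an invariance principle of the kind in \cite{led,av}. Nonuniform holonomies were used for linear cocycles in \cite{via}, and the entropy approach to the invariance principle appears in \cite{ty}.

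\item
Quasiperiodic forcing. There, local constancy of the fibered rotation number is equivalent to the existence of a trapping annulus \cite{bj}. Lemma~\ref{l:rot} plays the corresponding role here.
\end{enumerate}

\section{Natural extensions}\label{s:ne}

This section sets up a Markov chain of backward orbits. Its contraction properties will replace partial hyperbolicity. Throughout, $m$ is the degree of $g$. Constants $C>0$ and $\theta\in(0,1)$ depend on $F$ and may increase from line to line.

The map $g$ preserves a probability measure $\nu$ with a positive Lipschitz density $\varrho$. Put $p(z)=\varrho(z)/(\varrho(g(z))|g'(z)|)$, so that $\sum_{g(z)=y}p(z)=1$. The operator $\mathcal{L}\phi(y)=\sum_{g(z)=y}p(z)\phi(z)$ satisfies
\begin{equation}\label{e:gap}
\Big\|\mathcal{L}^n\phi-\int\phi\,d\nu\Big\|_\infty\le C\tau^n\|\phi\|_{\mathrm{Lip}}
\end{equation}
for some $\tau<1$; see \cite{bal}. Let $\mathcal{S}$ be the solenoid of backward orbits $\by=(\ldots,y_{-1},y_0)$ of $g$. The maps $g$ and $F$ extend to homeomorphisms of $\mathcal{S}$ and $\mathcal{S}\times\T$, denoted by the same letters. The ergodic lift $\hat\nu$ of $\nu$ to $\mathcal{S}$ is obtained by drawing $y_0$ from $\nu$ and then, successively, a preimage $y_{-n-1}$ of $y_{-n}$ with probability $p(y_{-n-1})$.

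Let $F$ act on $\T\times\T^j$ by $F(y,x_1,\ldots,x_j)=(g(y),f_y(x_1),\ldots,f_y(x_j))$. A point $\xi$ over $y$ has one preimage over each $z\in g^{-1}(y)$. Choosing it with probability $p(z)$ defines a Feller Markov chain $\xi=\xi_0,\xi_{-1},\ldots$, with expectation $\E_\xi$. \emph{Stationary} will always refer to this chain. By \eqref{e:gap}, stationary measures have marginal $\nu$. A probability measure $\eta$ with marginal $\nu$ and disintegrations $\eta_y$ is stationary if and only if
\begin{equation}\label{e:stat}
(f_y)_*\eta_y=\eta_{g(y)}\quad\text{for almost all }y .
\end{equation}
Stationary measures are therefore $F$-invariant. The normalized restriction of a stationary measure to an $F$-invariant set again satisfies \eqref{e:stat}, so extreme stationary measures are ergodic.

The following lemma is the moment argument of Le Page \cite{lep}.

\begin{Lemma}\label{l:unif}
Let $X\subset\T\times\T^j$ be compact with $F^{-1}(X)\subset X$, and let $\varphi$ be continuous on $F^{-1}(X)$. Put $S_n=\sum_{i=1}^n\varphi(\xi_{-i})$. If $\int\varphi\,d\eta>0$ for every stationary measure $\eta$ on $X$, then there is $\alpha\in(0,1]$ with
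\[
\E_\xi\, e^{-\alpha S_n}\le C\theta^n\quad\text{for all }\xi\in X,\ n\ge0 .
\]
\end{Lemma}

\begin{proof}
Suppose that for each $n$ some starting point gives $\E S_n\le1$. Average the laws of $\xi_{-1},\ldots,\xi_{-n}$ for this point. Any accumulation point of these averages is stationary and has $\int\varphi\le0$, a contradiction. So there is $n$ with $\E_\xi S_n>1$ for all $\xi$. As $S_n$ is bounded, $\E_\xi e^{-\alpha S_n}\le1-\alpha+O(\alpha^2)<1$ for small $\alpha$, uniformly in $\xi$. Now iterate, using the Markov property.
\end{proof}

We will localize perturbations along special backward orbits. Let $g^q(y_0)=y_0$. A \emph{homoclinic past} of $y_0$ is a backward orbit $(y_{-n})$ of $y_0$ with $y_{-1}$ not periodic and $y_{-nq}\to y_0$. To obtain one, take a nonperiodic preimage $y_{-1}$, take a preimage of $y_{-1}$ under some $g^{nq-1}$ close to $y_0$, and continue with the inverse branch of $g^q$ that fixes $y_0$. The convergence is exponential. The point $y_{-1}$ has a neighborhood that avoids the periodic orbit and all $y_{-n}$, $n\ge2$.

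\section{Fiber exponents}\label{s:fe}

For a stationary measure $\eta$ on $\T^2$ write $\chi(\eta)=\int\log f_y'(x)\,d\eta$, and define
\[
\mathcal{G}=\{F\in\mathcal{F}^k\mid \chi(\eta)>0\text{ for every stationary measure }\eta\text{ on }\T^2\}.
\]

\begin{Lemma}\label{l:open}
The class $\mathcal{G}$ is $C^1$ open.
\end{Lemma}

\begin{proof}
Let
\[
A_n(\alpha)=\sup_{\xi\in\T^2}\ \sum_{(z,x)\in F^{-n}(\xi)}|(g^n)'(z)|^{-1}\big((f^n_z)'(x)\big)^{-\alpha}.
\]
This is submultiplicative in $n$ and depends continuously on $F$ in the $C^1$ topology. Up to a factor between $\min\varrho/\max\varrho$ and its inverse, it equals $\sup_\xi\E_\xi e^{-\alpha S_n}$ for $\varphi=\log f_y'(x)$. By Lemma~\ref{l:unif}, each $F\in\mathcal{G}$ has $A_n(\alpha)<1$ for some $n$ and $\alpha>0$. Conversely, this inequality makes $A_{jn}(\alpha)$ decay exponentially in $j$. Jensen's inequality gives $e^{-\alpha jn\chi(\eta)}\le CA_{jn}(\alpha)$, so $\chi(\eta)>0$ for all stationary $\eta$.
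\end{proof}

To describe the complement of $\mathcal{G}$ we use the theorem of Ledrappier and Young \cite{ly}, in the version for endomorphisms due to Qian and Zhu \cite{qz}:
\begin{quote}
Let $\eta$ be an invariant probability measure of a $C^2$ local diffeomorphism of a compact manifold. Suppose its entropy equals the integrated sum of its positive Lyapunov exponents. Then, for every measurable partition of the natural extension subordinate to the unstable manifolds, the conditional measures of the lift of $\eta$ are absolutely continuous on these manifolds.
\end{quote}

\begin{Proposition}\label{p:ip}
If $F\notin\mathcal{G}$, then either $F$ is of rotation type, or there is an ergodic stationary measure $\eta$ with $\chi(\eta)\le0$ whose support is an invariant curve.
\end{Proposition}

\begin{proof}
The minimum of $\chi$ is attained at an extreme stationary measure $\eta$. So $\eta$ is ergodic and $\chi(\eta)\le0$. Its Lyapunov exponents are $\chi(\eta)$ and $\lambda=\int\log|g'|\,d\nu>0$. Its entropy is at least $h_\nu(g)=\lambda$, and at most $\lambda$ by Ruelle's inequality. The quoted theorem therefore applies. By \eqref{e:stat}, the lift $\hat\eta$ of $\eta$ to $\mathcal{S}\times\T$ has disintegration $\eta_{y_0}$ over $\by$.

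\noindent\emph{Step 1: unstable manifolds are graphs.}
Let $y_*$ be a fixed point of $g$ and $I=\T\setminus\{y_*\}$. The inverse branches of $g$ map $I$ into $I$. We can thus write almost every $\by$ as $(\omega,y_0)$, with $y_0\in I$ and $\omega$ the sequence of branches. By bounded distortion, the conditional law $\nu_\omega$ of $y_0$ given $\omega$ is equivalent to Lebesgue measure on $I$.

For $\hat\eta$-almost every $\hat z=(\omega,y_0,x)$, let $\mathcal{W}(\hat z)$ be the set of points with the same $\omega$ whose backward orbits approach that of $\hat z$ exponentially fast. The Pesin local unstable manifold of $\hat z$ is a $C^1$ curve \cite{qz}. It is not vertical at $\hat z$, because the vertical direction has exponent $\chi(\eta)\le0$. By recurrence, for arbitrarily large $n$ the local unstable manifold of $F^{-n}(\hat z)$ contains a graph over a neighborhood of $y_{-n}$ of a fixed size. Applying $F^n$, we find that $\mathcal{W}(\hat z)$ contains the graph of a $C^1$ function $\gamma:I\to\T$.

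It contains nothing else. If two of its points were in one fiber, the distance $d_n$ between their $n$-th backward iterates would decay exponentially. But both backward orbits approach that of $\hat z$, so $\frac1n\log d_n\to-\chi(\eta)\ge0$.

The sets $\mathcal{W}(\hat z)$ are indexed by $\omega$ and the value of $\gamma$ at one fixed point of $I$. They form a measurable partition subordinate to the unstable manifolds. The conditional measure of $\hat\eta$ on $\mathcal{W}(\hat z)$, seen on $I$, thus has a density $\rho$ with respect to $\nu_\omega$. We regard $\rho$ as an $\hat\eta$-almost everywhere positive function of $\hat z$.

\noindent\emph{Step 2: the density equals one.}
The set $F^{-n}(\mathcal{W}(F^n(\hat z)))$ is the part of $\mathcal{W}(\hat z)$ over the component of $g^{-n}(I)$ that contains $y_0$. Let $\rho_n(\hat z)$ be the $\nu_\omega$-average of $\rho$ over this part. Invariance of $\hat\eta$ and $\hat\nu$ gives $\rho\circ F^n=\rho/\rho_n$. By martingale convergence the right hand side tends to $1$ almost everywhere. The left hand side has the same distribution as $\rho$. Hence $\rho=1$ almost everywhere, and the conditional measure is $\nu_\omega$.

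\noindent\emph{Step 3: a continuous disintegration.}
By Step~2, $y_0$ and $\gamma$ are independent given $\omega$. Let $\kappa_\omega$ be the conditional law of $\gamma$. For almost every $\omega$ we get
\begin{equation}\label{e:kappa}
\eta_y=\int\delta_{\gamma(y)}\,d\kappa_\omega(\gamma)\quad\text{for Lebesgue almost all }y\in I .
\end{equation}
Fix one such $\omega$, and use \eqref{e:kappa} to define $\eta_y$ for all $y\in I$. This family is continuous, so \eqref{e:stat} holds whenever $y,g(y)\in I$. The formula $\eta_{g(z)}=(f_z)_*\eta_z$, for $z$ near a preimage of $y_*$ in $I$, extends it continuously to $\T$. Then \eqref{e:stat} holds everywhere.

Distinct graphs $\gamma$ are disjoint. If $\kappa_\omega$ has no atoms, then no $\eta_y$ has atoms and $F$ is of rotation type. Otherwise the invariant function $\eta_y(\{x\})$ is $\eta$-almost everywhere equal to a positive constant, by ergodicity. Then $\kappa_\omega$ is carried by finitely many graphs. These form the support of $\eta$ over $I$, and over a neighborhood of $y_*$ the support is the image of pieces of them. So the support is an invariant curve.
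\end{proof}

\begin{Proposition}\label{p:dense}
The class $\mathcal{G}$ is $C^k$ dense.
\end{Proposition}

\begin{proof}
Fix $g$. For a periodic point $y_0$ of minimal period $q$, consider the following conditions on $f$:
\begin{enumerate}
\item[(i)] $h=f^q_{y_0}$ has periodic points and all of them are hyperbolic,
\item[(ii)] for each attracting periodic point $x$ of $h$, the unstable manifold of the saddle $(y_0,x)$ contains a point $(y_0,x')$ with $x'$ not periodic for $h$.
\end{enumerate}
Together they define an open set. Condition (i) is dense, by density of Morse--Smale circle diffeomorphisms. Given (i), take a homoclinic past of $y_0$. Each saddle has a point $(y_0,x')$ in its unstable manifold whose backward orbit lies over this past. Adding a small constant $t$ to $f_y$ for $y$ near $y_{-1}$, with a cutoff, moves every such $x'$ by $t$ and leaves $h$ unchanged. This achieves (ii). By Baire's theorem, a dense set of $f$ satisfies (i) and (ii) for all periodic $y_0$. We show that the corresponding maps are in $\mathcal{G}$.

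By (i), $h$ has no atomless invariant measure, so $F$ is not of rotation type. Suppose that $\eta$ is ergodic, $\chi(\eta)\le0$, and its support $\Gamma$ is an invariant curve. Then $F|_\Gamma$ is a transitive expanding map. For such maps, a Lipschitz function with nonnegative sums over all periodic orbits is cohomologous to a nonnegative continuous function \cite{bou}. If $\Gamma$ contained no saddle, this would apply to $\log f'_y(x)$. The resulting function would vanish on $\Gamma$, as $\chi(\eta)\le0$, and this contradicts (i).

So $\Gamma$ contains a saddle $(y_0,x)$. Nearby points of $\Gamma$ have backward orbits in $\Gamma$ converging to the orbit of the saddle, so $\Gamma$ contains its unstable manifold. But $\Gamma$ meets the fiber of $y_0$ in a finite invariant set, contrary to (ii). Proposition~\ref{p:ip} now gives $F\in\mathcal{G}$.
\end{proof}

\section{Robust transitivity}\label{s:rt}

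\begin{Theorem}\label{t:robust}
Every $F\in\mathcal{F}^k$ without a trapping region is a $C^k$ limit of maps that have no invariant curve, are proximal, and have a $C^1$ neighborhood of topologically exact maps.
\end{Theorem}

We first show that rotation numbers in periodic fibers can be changed. Lift the maps $f_y$ to $\mathbb{R}$, and write $f^n_{y,t}=(f_{g^{n-1}(y)}+t)\circ\cdots\circ(f_y+t)$. The next lemma extends a result of \cite{kko} for iterated function systems.

\begin{Lemma}\label{l:rot}
If $F$ has no trapping region and $\eps>0$, there are $y_0,q$ with $g^q(y_0)=y_0$ and $f^q_{y_0,\eps}(0)-f^q_{y_0,-\eps}(0)>3$.
\end{Lemma}

\begin{proof}
Only continuity of $f_y$ in $y$ will be used. By \cite{shu} we may therefore assume $g(y)=my$. Put $D=|m|$.

\noindent\emph{Step 1: chains.}
A $\delta$-chain is a finite sequence in $\T^2$ in which each point is at distance less than $\delta$ from the image of the previous one. The endpoints of the $\delta$-chains of positive length from a point $z_0$ form an open set $U$ with $F(\overline U)\subset U$. So $U=\T^2$. Let $s$ be the greatest common divisor of the lengths of the closed chains at $z_0$. The length modulo $s$ of a chain from $z_0$ to $z$ depends only on $z$. It is locally constant, hence constant, and comparing $F(z_0)$ with $F^2(z_0)$ gives $s=1$. So there are closed chains at $z_0$ of all large lengths. By compactness there is $L$ such that any two points are joined by a $\delta$-chain of exactly $L$ steps.

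Take $\ell\geq1$ so large that $d(f_y(x),f_{y'}(x))\le\eps/4$ whenever $d(y,y')\le2D^{-\ell}$. A \emph{state} is a pair $(J,x)$, with $J$ one of the intervals $[iD^{-\ell},(i+1)D^{-\ell}]$ and $x\in\T$. Write $(J,x)\to(J',x')$ if $J'\subset g(J)$ and $d(f_y(x),x')\le\eps/2$ for all $y\in J$. Every state $(J,x)$ has a successor $(J',x')$ for each of the $D$ intervals $J'\subset g(J)$.

Any two states $(J,x)$, $(J',x')$ are joined by a path of exactly $L$ arrows, if $L$ corresponds to $\delta<\min\{\eps/4,D^{-\ell}/2\}$. Indeed, take a $\delta$-chain $(y_i,x_i)_{i=0}^L$ from $(y_0,x)$ to $(y_L,x')$, where $y_0,y_L$ are the midpoints of $J,J'$. Pulling back $y_L$ gives a true orbit $(y_i')$ with $y'_L=y_L$ and $d(y_i',y_i)\le\delta$. Each $y_i'$ is interior to one of the intervals, say $J_i$, and the states $(J_i,x_i)$ form the path.

\noindent\emph{Step 2: growth.}
The quantity $\Delta_n(y;u,v)=f^n_{y,\eps}(v)-f^n_{y,-\eps}(u)$ does not depend on the lifts. It increases with $v$ and decreases with $u$. Let $\phi_n(J,x)$ and $\psi_n(J,x)$ be the averages over $y\in J$ of $\Delta_n(y;x,x)$ and $\Delta_n(y;x-\eps/2,x+\eps/2)$, and let $c_n=\min\phi_n$. Then $\psi_n\ge\phi_n\ge c_n$. Every lift $h$ of a circle homeomorphism of degree one satisfies $\int_0^1h(x+t)\,dx=\int_0^1h(x)\,dx+t$. Hence $\int\psi_n(J,x)\,dx=\int\phi_n(J,x)\,dx+\eps$, and some state has $\psi_n\ge c_n+\eps$.

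Since $\Delta_{n+1}(y;x,x)=\Delta_n(g(y);f_y(x)-\eps,f_y(x)+\eps)$, any choice of successors $(J',x'_{J'})$ gives
\[
\phi_{n+1}(J,x)\ge\frac1D\sum_{J'\subset g(J)}\psi_n(J',x'_{J'}).
\]
So $c_{n+1}\ge c_n$. Moreover, for $c\le c_n$ and each arrow $(J,x)\to(J',x')$,
\[
\phi_{n+1}(J,x)-c\ge D^{-1}\big(\psi_n(J',x')-c\big).
\]
Apply this with $c=c_n$ along a path of $L$ arrows from an arbitrary state to a state with $\psi_n\ge c_n+\eps$. We obtain $c_{n+L}\ge c_n+D^{-L}\eps$.

Thus $\Delta_n(y;0,0)>4$ for some $n$ and $y$. By continuity we may take $y=y_0$ periodic. Lifts preserve the inequality $v-u\ge4$, so $\Delta_q(y_0;0,0)\ge4$ for a multiple $q\ge n$ of the period.
\end{proof}

Suppose now that $g^q(y_0)=y_0$ and that $f^q_{y_0}$ is an irrational rotation $T$. Fix a homoclinic past of $y_0$ and put $H_n=f^{nq}_{y_{-nq}}\circ T^{-n}$. Then $H_n^{-1}\circ H_{n+1}=T^n\circ f^q_{y_{-(n+1)q}}\circ T^{-n-1}$ is exponentially close to the identity in the $C^1$ topology, as $T$ is an isometry. So $H_n$ converges in the $C^1$ topology to a diffeomorphism $H$.

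\begin{Lemma}\label{l:prox}
If $H$ commutes with no nontrivial rotation, then $F$ is proximal.
\end{Lemma}

\begin{proof}
If $F$ is not proximal, then for some $\eps>0$ the set
\begin{equation}\label{e:Z}
Z=\{(y,u,v)\mid d(u',v')\ge\eps\text{ for all }n\ge0\text{ and }(z,u',v')\in F^{-n}(y,u,v)\}
\end{equation}
is nonempty. It is compact and backward invariant. Since the iterated preimages of any point under $g$ are dense, $Z$ projects onto the base. Its fiber $Z_0$ over $y_0$ is invariant under $T^{-1}\times T^{-1}$, and hence under all simultaneous rotations.

For $(u,v)\in Z_0$ we have $(y_{-nq},T^{-n}H_n^{-1}(u),T^{-n}H_n^{-1}(v))\in Z$. Along a subsequence with $T^{-n}\to\mathrm{id}$ we get $(H^{-1}(u),H^{-1}(v))\in Z_0$. Let $t\in(0,1)$ be minimal with $(0,t)\in Z_0$. For a lift of $H$ it follows that $H^{-1}(u+t)-H^{-1}(u)\ge t$ for all $u$. The left hand side has average $t$, so equality holds everywhere. Thus $H$ commutes with the rotation by $t$.
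\end{proof}

The proof of the next lemma is a blender argument, in the spirit of \cite{bd,gi}. It needs domination only near the fiber of $y_0$, where domination is automatic.

\begin{Lemma}\label{l:exact}
If $H$ is not a rotation, then all maps in $\mathcal{F}^k$ that are $C^1$ close to $F$ are topologically exact.
\end{Lemma}

\begin{proof}
Replacing $F$ by $F^q$, assume $q=1$ and $y_0=0$. There are an open arc $I$ and $\lambda>1$ with $H'>\lambda^2$ on $I$. Let $J=[-\rho,\rho]$, with $\rho$ small, and let $\beta:J\to J$ be the inverse branch of $g$ fixing $0$. Let $\beta_{j,l}$ be the inverse branch of $g^{j+l}$ on $J$ that sends $0$ to $y_{-j}$.

\noindent\emph{Step 1: return maps.}
For $z\in\beta^l(J)$ we have $\sum_{i<l}|g^i(z)|=O(\rho)$. So $T^{-l}f^l_z$ is $O(\rho)$-close to the identity in the $C^1$ topology, uniformly in $l$. Also $\beta_{j,l}(J)$ shrinks to $y_{-j}$ as $l\to\infty$. Consequently, given $\eps>0$, for $\rho$ small, $j$ large and $l$ large depending on $j$, we have $\beta_{j,l}(J)\subset\operatorname{int}J$ and
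\begin{equation}\label{e:return}
d_{C^1}\big(T^{-l}f^{j+l}_yT^{-j},H\big)<\eps\quad\text{for all }y\in\beta_{j,l}(J).
\end{equation}

\noindent\emph{Step 2: $F$ is exact.}
Take a rotation $T_*$ such that $T_*H$ fixes a point of $I$. In \eqref{e:return} choose $\eps$ small, $T^j$ close to the identity, $T^l$ close to $T_*$, and $y$ the fixed point of $\beta_{j,l}$. Then $f^{j+l}_y$ has a hyperbolic repelling fixed point. So $F$ has a periodic source $P$, of period $s$ say.

For every nonempty open $U$, the sets $F^{sn}(U)$, $n\geq0$, cover $\T^2$. Indeed, one of them meets the fiber of $0$. By minimality of $T^s$, finitely many of them cover this fiber, and hence a neighborhood of it. A high iterate of that neighborhood is $\T^2$. In particular, an iterate of $U$ contains an open neighborhood $B$ of $P$ with $F^s(B)\supset B$. The increasing open sets $F^{sn}(B)$ cover $\T^2$, so one of them equals $\T^2$.

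\noindent\emph{Step 3: strips grow.}
Fix $\rho$ so small that \eqref{e:return} holds with $\eps<\lambda^2-\lambda$, and so that $\max_{y\in J,\,x} f_y'(x)<\min|g'|$. The derivative $DF$ acts on slopes by $t\mapsto(\partial_yf_y+f_y'\,t)/g'$, which over $J$ is a uniform contraction. So there is $L$ such that any bounded set of slopes is mapped into $(-L,L)$ by all sufficiently long orbit segments over $J$. This remains true for nearby maps. Call $\gamma:J\to\T$ \emph{admissible} if it is $L$-Lipschitz, and put
\[
V(\gamma,w)=\{(y,x)\mid y\in J,\ d(x,\gamma(y))\le w\}.
\]

Given an admissible $\gamma$, choose a large $j$ with $T^j\gamma(y_{-j})\in I$. This is possible as $\gamma(y_{-j})\to\gamma(0)$ and $T$ is minimal. For large $l$ and all $y\in\beta_{j,l}(J)$ we then have:
\begin{enumerate}
\item[(i)] $(f^{j+l}_y)'(\gamma(y))>\lambda$, by \eqref{e:return},
\item[(ii)] $DF^{j+l}(y,x)$ maps slopes in $[-L,L]$ into $(-L,L)$, for all $x$.
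\end{enumerate}
These conditions are open, and the admissible curves form a compact set in the uniform topology. So finitely many pairs $(j,l)$ suffice, and there are $\sigma>0$ and a $C^1$ neighborhood $\mathcal{V}$ of $F$ with the following property. For $\tilde F\in\mathcal{V}$ and admissible $\gamma$, the continuation of one of these branches satisfies (ii), and satisfies (i) at all points within vertical distance $\sigma$ of $\gamma$. For $w\le\sigma$, an iterate of $V(\gamma,w)$ under $\tilde F$ therefore contains $V(\tilde\gamma,\min\{\lambda w,\sigma\})$ for an admissible $\tilde\gamma$.

\noindent\emph{Step 4: conclusion.}
Let $\tilde F\in\mathcal{V}$ and let $U$ be open and nonempty. An iterate of a horizontal segment in $U$ contains a $C^1$ graph over $J$. Further iterates, along the continuation of $\beta$, make this graph admissible. As $\tilde F$ is an open map, an iterate of $U$ contains a strip $V(\gamma,w)$ with $w>0$. By Step~3 a later iterate contains such a strip with $w=\sigma$. It thus contains a ball of a radius $2\sigma'$ that depends only on $\rho,L,\sigma$.

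By Step~2 and compactness there is $n$ such that $F^n$ maps every ball of radius $\sigma'$ onto $\T^2$. For $\tilde F$ close enough to $F$, each $F^n$-preimage of a point is within $\sigma'$ of an $\tilde F^n$-preimage of that point. So $\tilde F^n$ maps every ball of radius $2\sigma'$ onto $\T^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:robust}]
Take a small $\eps$, and $y_0,q$ from Lemma~\ref{l:rot}. Approximate $f$ by a $C^\infty$ function for which the inequality of the lemma still holds. The translation numbers of $f^q_{y_0,\pm\eps}$ differ by more than $1$. So for some $|t|\le\eps$, the rotation number of $f^q_{y_0,t}$ is the golden mean. Replace $f_y$ by $f_y+t$. By Herman's theorem \cite{her}, $f^q_{y_0}$ is now $C^\infty$ conjugate to a rotation $T$. The properties to be proved are unaffected by a smooth change of the coordinate $x$, so assume $f^q_{y_0}=T$.

Let $b$ be a smooth bump function supported close to $y_{-1}$, with $b(y_{-1})=1$. Let $\psi$ be a smooth real function on $\T$ with $\int\psi(H(x))e^{-2\pi ix}\,dx\ne0$. Replacing $f_y$ by $f_y+s\,b(y)\,\psi\circ f_y$ leaves $T$ unchanged and replaces $H$ by $H+s\,\psi\circ H$. For all small $s\ne0$, the first Fourier coefficient of $H+s\,\psi\circ H-\mathrm{id}$ is nonzero. This function then has no period in $(0,1)$, so the new $H$ commutes with no nontrivial rotation. Lemmas~\ref{l:prox} and~\ref{l:exact} apply. There is no invariant curve, because $T$ has no finite orbit.
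\end{proof}

\section{Attracting invariant graphs}\label{s:aig}

We now convert contraction of backward orbits into contraction of forward orbits, and then prove the results stated in the introduction.

\begin{Theorem}\label{t:graph}
Let $F\in\mathcal{G}$. There are $N\ge1$ and measurable $N$-point sets $R(y)$, with $f_y(R(y))=R(g(y))$ almost everywhere, for which the conclusions of Theorem~\ref{t:finite} hold. On $\mathcal{S}\times\T$ there is a measurable invariant graph with one value $a(\by,I)$ for each component $I$ of $\T\setminus R(y_0)$. For almost all $\by$, the orbit of $(\by,a(\by,I))$ attracts that of each point of $\{\by\}\times I$ exponentially fast. If $N=1$, properties 2 and 3 of Theorem~\ref{t:main} hold.
\end{Theorem}

\begin{proof}
\emph{Step 1: the sets $R(y)$.}
By Lemma~\ref{l:unif} with $\varphi=\log f'_y(x)$, and uniform continuity of derivatives, there are $n,\alpha,\delta>0$ such that the chain on pairs satisfies
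\[
\E_{(y,u,v)}\,d(u_{-n},v_{-n})^\alpha\le\tfrac12 d(u,v)^\alpha\quad\text{if }d(u,v)\le\delta .
\]
So the expectation of $\min\{d(u,v),\delta\}^\alpha$ after $n$ steps is at most its initial value, and is strictly smaller if $0<d(u,v)\le\delta$. Hence every stationary measure on pairs gives measure zero to $\{0<d(u,v)\le\delta\}$.

Let $\eta$ be stationary on $\T^2$. By \eqref{e:stat}, the measure with disintegrations $\eta_y\times\eta_y$ is stationary. So the support of $\eta_y$ is $\delta$-separated for almost all $y$. Its cardinality is $g$-invariant, hence almost everywhere constant. Choose $\eta$ for which this constant $N$ is maximal, and let $R(y)$ be the support of $\eta_y$. Every other stationary $\eta'$ has $\eta'_y(R(y))=1$ almost everywhere, as one sees by considering $(\eta+\eta')/2$.

\noindent\emph{Step 2: contraction.}
Let $X$ be the set of $(y,s_1,\ldots,s_N,x)$ such that $s_1,\ldots,s_N$ are $\delta$-separated and remain so along every backward orbit. It is compact and backward invariant. For almost all $y$ it contains $(y,R(y),x)$ for every $x$. Put $\Delta=\min_id(x,s_i)$. By the separation, $\varphi=\log(\Delta\circ F/\Delta)$ extends continuously to $F^{-1}(X)$, with the value $\log f_y'(x)$ where $\Delta=0$.

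For a stationary measure on $X$, the marginals on $(y,s_i)$ and on $(y,x)$ are stationary. So almost surely $\{s_1,\ldots,s_N\}=R(y)$ and $x\in R(y)$. Then $\Delta=0$ almost surely, and $\varphi$ has positive integral because $F\in\mathcal{G}$. Lemma~\ref{l:unif} gives
\[
\E_\xi\,\Delta(\xi_{-n})\le\E_\xi\,\Delta(\xi_{-n})^\alpha\le C\theta^n .
\]
Take $\xi=(y,R(y),u)$ and integrate with respect to $du\,d\nu(y)$. The point $y_{-n}$ has law $\nu$. The substitution $u=f^n_{y_{-n}}(x)$ yields
\begin{equation}\label{e:En}
\int E_n\,d\nu\le C\theta^n,\qquad\text{where }E_n(y)=\int_\T d(x,R(y))\,(f^n_y)'(x)\,dx .
\end{equation}
If $x_1,x_2$ lie in one component of $\T\setminus R(y)$, both at distance at least $\eps$ from $R(y)$, then so does an arc joining them. Hence
\begin{equation}\label{e:contr}
d\big(f^n_y(x_1),f^n_y(x_2)\big)\le E_n(y)/\eps .
\end{equation}
By \eqref{e:En} and the Borel--Cantelli lemma, $E_n(y)=O(\theta^n)$ almost everywhere, after increasing $\theta$. This proves exponential convergence within each component.

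\noindent\emph{Step 3: different components.}
For almost all $y$ and all $r\in R(y)$, the limit of $\frac1n\log(f^n_y)'(r)$ exists and is positive. Otherwise $\eta$, restricted to the invariant set where the limit is at most $0$, would contradict $F\in\mathcal{G}$.

Suppose that $x_1,x_2$ lie in different components and that their orbits converge to each other. The shorter arc between $f^n_y(x_1)$ and $f^n_y(x_2)$ contains a point $r_n\in R(g^n(y))$. By the separation, $r_n=f^n_y(r)$ for one $r\in R(y)$ and all large $n$. So $d_n=d(f^n_y(x_1),f^n_y(r))$ is positive and tends to $0$. But then $\frac1n\log d_n$ has the same positive limit as $\frac1n\log(f^n_y)'(r)$, which is absurd.

\noindent\emph{Step 4: the graph.}
Let $Y$ be the set of pairs $(\by,I)$, with $I$ a component of $\T\setminus R(y_0)$. Give it the product of $\hat\nu$ and normalized counting measure. The invertible map $G(\by,I)=(g(\by),f_{y_0}(I))$ preserves this measure. It has at most $N$ ergodic components, since $\hat\nu$ is ergodic.

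Write $G^{-n}(\by,I)=(g^{-n}(\by),I_{-n})$, let $c(I)$ be the midpoint of $I$, and put
\[
a_n(\by,I)=f^n_{y_{-n}}(c(I_{-n})).
\]
The points $c(I_{-n})$ and $f_{y_{-n-1}}(c(I_{-n-1}))$ lie in $I_{-n}$, at distance at least $\frac\delta2\min f'$ from its boundary. By \eqref{e:En} and \eqref{e:contr}, $\int d(a_n,a_{n+1})\le C\theta^n$. So $a_n$ converges almost everywhere to a function $a$ with
\begin{equation}\label{e:an}
\int_Y d(a_n,a)\le C\theta^n .
\end{equation}
From $f_{y_0}(a_n)=a_{n+1}\circ G$ we get the invariance $f_{y_0}(a)=a\circ G$. Since $f^n_{y_0}(c(I))=a_n\circ G^n$, the estimate \eqref{e:an} and the Borel--Cantelli lemma show that $d(f^n_{y_0}(c(I)),a\circ G^n)$ decays exponentially almost everywhere. By Step~2 the same holds with any point of $I$ in place of $c(I)$.

Push the ergodic components of $G$ forward by $(\by,I)\mapsto(y_0,a(\by,I))$. This gives at most $N$ invariant measures on $\T^2$. By Birkhoff's theorem, for almost all $(\by,I)$ in an ergodic component, the arc $\{y_0\}\times I$ lies in the basin of the corresponding measure. So these measures are physical, and their basins cover almost every point.

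\noindent\emph{Step 5: correlations.}
Let $N=1$, and let $\mu$ be the physical measure. Take $\phi,\psi$ with Lipschitz norm at most $1$. Put $\phi_j(z)=\int\phi(F^j(z,x))\,dx$, and define $\psi_j$ likewise. The Lipschitz norm of $\phi_j$ is at most $CM^j$, with $M=\max\|DF\|$. By \eqref{e:En}, \eqref{e:an}, and \eqref{e:contr} with $\eps=\theta^{j/2}$,
\[
\int\big|\phi(y_0,a(\by))-\phi_j(y_{-j})\big|\,d\hat\nu\le C\theta^{j/2},
\]
and similarly for $\psi$. So for $i\le n$, the correlation of $\phi$ and $\psi\circ F^n$ under $\mu$ differs by at most $C(\theta^{j/2}+\theta^{i/2})$ from that of $\phi_j$ and $\psi_i\circ g^{j+n-i}$ under $\nu$. By \eqref{e:gap} the latter is at most $CM^j\tau^{n-i}$ in absolute value. Take $i=\lfloor n/2\rfloor$ and $j=\lfloor cn\rfloor$, with $c>0$ small.
\end{proof}

Theorem~\ref{t:finite} follows from Lemma~\ref{l:open}, Propositions~\ref{p:ip} and~\ref{p:dense}, and Theorem~\ref{t:graph}. Let $\mathcal{G}_1$ be the set of $F\in\mathcal{G}$ with $N=1$.

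\begin{Lemma}\label{l:G1}
A map $F\in\mathcal{G}$ is in $\mathcal{G}_1$ if and only if it is proximal. The class $\mathcal{G}_1$ is $C^1$ open.
\end{Lemma}

\begin{proof}
If $N\ge2$, two of the points $s_i$ of an element of $X$ show that $F$ is not proximal. If $N=1$, all stationary measures on pairs are carried by the diagonal. Apply Lemma~\ref{l:unif} to $\varphi=\log\big(d(f_y(u),f_y(v))/d(u,v)\big)$, extended by $\log f_y'(u)$ on the diagonal. As in Lemma~\ref{l:open}, we find $n$ and $\alpha$ with
\[
\sup_{y,\,u\ne v}\ \sum_{(z,u',v')\in F^{-n}(y,u,v)}|(g^n)'(z)|^{-1}\Big(\frac{d(u',v')}{d(u,v)}\Big)^{\alpha}<1 .
\]
This is a $C^1$ open condition. It implies $A_n(\alpha)<1$, and so membership of $\mathcal{G}$. The supremum is submultiplicative in $n$, and $\sum_{g^n(z)=y}|(g^n)'(z)|^{-1}\ge\min\varrho/\max\varrho$. So the condition also implies proximality, and hence $N=1$.
\end{proof}

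\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Suppose $F$ is of rotation type. Consider the triples $(y,x_1,x_2)$ for which both arcs between $x_1$ and $x_2$ have $\eta_y$-measure greater than $1/4$. They form a nonempty open set that is invariant in both time directions. By compactness, $d(x_1,x_2)$ is bounded away from zero on it. So (a) and (b) both fail.

By Proposition~\ref{p:ip}, each of (a) and (b) therefore implies $F\in\mathcal{G}$. By Theorem~\ref{t:graph} and Lemma~\ref{l:G1} respectively, each implies $F\in\mathcal{G}_1$. These same results show that $F\in\mathcal{G}_1$ implies (b) and (c). Clearly (c) implies (a).

Now let $h=f^q_{y_0}$ have exactly two fixed points, an attracting one $x^s$ and a repelling one $x^u$, both hyperbolic. Let $W$ be the union of all forward images of the local unstable manifold of the saddle $(y_0,x^s)$. It is a forward invariant union of $C^1$ graphs over open intervals. Suppose that $F$ is not proximal. Then a set $Z$ as in \eqref{e:Z} projects onto the base.

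Take $(y,u,v)\in Z$ and $(y,w)\in W$. Follow a backward orbit of $(y,w)$ that converges to the orbit of the saddle. Along it, the inverse fiber maps over $q$ steps, at times of the appropriate residue modulo $q$, converge to $h^{-1}$ in the $C^1$ topology. They expand a fixed neighborhood of $x^s$. So the backward orbit of any $x\ne w$ over the same base points is outside this neighborhood at arbitrarily late times, and therefore converges to the orbit of $x^u$. This cannot happen to both $u$ and $v$. Hence $w\in\{u,v\}$.

So the number $n(y)$ of points of $W$ over $y$ is at most $2$. It is lower semicontinuous, and $n(g(y))\ge n(y)$. The set where it is maximal is thus open and forward invariant, and so equals $\T$. Then $W$ is locally a union of a fixed number of disjoint $C^1$ graphs. This makes $W$ an invariant curve, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:example}]
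The map $f_0$ has exactly two fixed points, $0$ and $\frac12$, both hyperbolic. By Theorem~\ref{t:criterion} it suffices to exclude an invariant curve $\Gamma$. Its slope $s$ would satisfy $m\,s(F(y,x))=1+f_0'(x)\,s(y,x)$. As $s$ is bounded and $0<f_0'<2\le m$, this gives
\[
s(y_0,x_0)=\sum_{n\ge0}m^{-n-1}\prod_{i=1}^nf_0'(x_{-i})
\]
along every backward orbit of $(y_0,x_0)\in\Gamma$. The finite invariant set of points of $\Gamma$ over $y_0=0$ contains $x_0=0$ or $x_0=\frac12$. These are the unique points where $f_0'$ is maximal and minimal, respectively. A backward orbit with $y_{-1}=1/m$ has $x_{-1}\ne x_0$. It therefore gives a different sum than the constant backward orbit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mathcal{U}$ be the intersection of $\mathcal{G}_1$ with the $C^1$ interior of the set of topologically exact maps. It is $C^1$ open by Lemma~\ref{l:G1}, and its elements have properties 1--3 by Theorem~\ref{t:graph}. The approximating maps of Theorem~\ref{t:robust} are proximal and have no invariant curve. They lie in $\mathcal{G}_1$ by the proof of Theorem~\ref{t:criterion}, and hence in $\mathcal{U}$. So the $C^k$ closure of $\mathcal{U}$ contains all maps without a trapping region. It contains no others, because maps with a trapping region form an open set and are not exact.
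\end{proof}

\end{document}
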